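\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title[volume growth under Ricci flow]{An elementary proof of the upper bound on volume growth under Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the $\kappa$ non-inflating theorem of Q.~S.~Zhang, for Ricci flow and for normalized K\"ahler Ricci flow. It consists in applying one logarithmic Harnack inequality twice. No Sobolev inequality, no pointwise heat kernel bound and none of Perelman's estimates is needed.
\end{abstract}

\maketitle

\section{The theorem and its proof}

Perelman's $\kappa$ non-collapsing theorem \cite{P} bounds the volume of geodesic balls under Ricci flow from below. A matching upper bound, the $\kappa$ non-inflating property, was found by Zhang \cite{Z}. Chen and Wang \cite{CW} obtained it independently under a two-sided bound on scalar curvature. Both proofs combine a log-Sobolev inequality along the flow, Davies' method, Perelman's differential Harnack inequality and a Hamilton type gradient estimate. For K\"ahler Ricci flow, they also call on Perelman's uniform estimates for that flow. Later, Bamler \cite[Theorem 8.1]{B} removed the upper bound on scalar curvature. His proof rests on the pointwise bounds for the heat kernel and its gradient that he first derives from his estimates for the Nash entropy.

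The purpose of this note is to show that Bochner's formula, the maximum principle and Jensen's inequality are enough.

Let us fix notation. Throughout, $\M$ is a compact $n$ dimensional manifold without boundary; working on one component at a time, we may take it to be connected. The distance, scalar curvature and volume element of a metric $g(t)$ are written $d(x,y,t)$, $R(x,t)$ and $d\mu_t$. The open $g(t)$-ball with center $x$ and radius $r$ is $B(x,r,t)$, and $|E|_{g(t)}$ is the volume of a set $E$.

\begin{definition}[\cite{Z}]
A Ricci flow is $\kappa$ non-inflated at $(x_0,t_0)$ under scale $\rho$ if
\[
|B(x_0,r,t_0)|_{g(t_0)}\le \kappa r^n
\]
for each $r\in(0,\rho)$ such that the flow exists on $B(x_0,r,t_0)\times[t_0-r^2,t_0]$ and satisfies $R\le \alpha/(t_0-t)$ there. Here $\alpha>0$ is a constant, on which $\kappa$ is allowed to depend.
\end{definition}

\noindent{\it Remark. In \cite{Z}, $\kappa$ depends on $g(0)$, $t_0$ and $\alpha$. Below, as in \cite{B}, the condition on $R$ is never used and $\kappa$ depends on $n$ alone.}
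\medskip

As in \cite{Z} and \cite{CW}, we look for a positive solution of the heat equation which has bounded integral and is at least $c\,r^{-n}$ on the ball. Those papers start the solution from a point mass at an earlier time. We start it from the conjugate heat kernel based at $(x_0,t_0)$. A logarithmic Harnack inequality then bounds the solution from below in terms of the entropy of that kernel, and the same inequality, differentiated twice on the diagonal, bounds the entropy.

The two intermediate inequalities are known, and we prove them in full only to show how little they require. The Harnack inequality of Step 2, its proof by interpolation, and its use for heat kernel lower bounds on a fixed manifold come from the work of Bobkov, Gentil and Ledoux \cite{BGL}, Wang \cite{W}, and R\"ockner and Wang \cite{RW}. For evolving metrics see Cheng \cite{C} and Kopfer and Sturm \cite{KS}, and for the relative entropy form see Chow and Koirala \cite[Section 6]{CK}. The conclusion of Step 3 is the nonpositivity of the pointed Nash entropy, usually deduced from Perelman's monotonicity formula (see \cite{HN}). The differential inequality through which we reach it is due to Bamler \cite[Proposition 4.2, Theorem 5.9]{B}. What appears to be new is that these two inequalities give the volume bound at once.

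\begin{theorem}\label{main}
(a). Suppose $\partial_t g=-2Ric$ on $\M\times[0,t_0]$. Then for all $x_0\in\M$ and $0<r\le\sqrt{t_0}$,
\[
|B(x_0,r,t_0)|_{g(t_0)}\le\kappa_n r^n,\qquad \kappa_n=\sqrt2\,\Big(\frac{2\pi e^2}{n}\Big)^{n/2}.
\]
In particular, the flow is $\kappa_n$ non-inflated at $(x_0,t_0)$ under scale $\sqrt{t_0}$.

(b). Suppose $\partial_t g=-Ric+g$ on $\M\times[0,\infty)$; for instance, $g(t)$ may be a normalized K\"ahler Ricci flow on a manifold of real dimension $n$ with positive first Chern class. Then there is a constant $\kappa$, determined by $g(0)$, such that
\[
|B(x,r,t)|_{g(t)}\le\kappa r^n\qquad\text{for all } x\in\M,\ r>0,\ t>0.
\]
\end{theorem}

\begin{proof}[Proof of part (a)]
Write $\square=\partial_t-\Delta_{g(t)}$. For $l\le t$ and $f\in C^\infty(\M)$, let $P_{l,t}f$ be the value at time $t$ of the solution of $\square u=0$ with $u(\cdot,l)=f$. We use the following facts of linear parabolic theory (see \cite[Chapter 24]{Ch}). For $l<t$,
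\[
P_{l,t}f(x)=\int_\M G(z,l;x,t)f(z)\,d\mu_l(z),
\]
where the fundamental solution $G$ is smooth and positive, and satisfies $\square G=0$ in the variables $(x,t)$. Since $P_{l,t}1=1$, the function $G(\cdot,l;x,t)$ is a probability density for $d\mu_l$. For a smooth function $h$ on space time, Duhamel's formula reads
\begin{equation}\label{duhamel}
\partial_s\big[P_{s,t}\,h(\cdot,s)\big]=P_{s,t}\big[(\square h)(\cdot,s)\big].
\end{equation}

\medskip
\noindent Step 1. {\it For smooth $f>0$ and $0<l<t$,}
\begin{equation}\label{mass}
\int_\M P_{l,t}f\,d\mu_t\le (t/l)^{n/2}\int_\M f\,d\mu_l .
\end{equation}

The maximum principle, applied to $\square R=2|Ric|^2\ge\frac2nR^2$, gives $R\ge-\frac n{2t}$. So $u=P_{l,t}f$ satisfies
\[
\frac{d}{dt}\int_\M u\,d\mu_t=-\int_\M Ru\,d\mu_t\le\frac n{2t}\int_\M u\,d\mu_t,
\]
and \eqref{mass} follows by integration.

\medskip
\noindent Step 2. {\it For smooth $f>0$, $x,y\in\M$ and $\tau=t-l>0$,}
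\begin{equation}\label{harnack}
P_{l,t}(\ln f)(x)\le \ln P_{l,t}f(y)+\frac{d(x,y,t)^2}{4\tau}.
\end{equation}

If $\square u=0$, the Ricci term in Bochner's formula cancels the variation of the metric, leaving $\square|\nabla u|^2=-2|\nabla^2u|^2\le0$. By the maximum principle, every smooth $\phi$ therefore obeys
\begin{equation}\label{grad}
|\nabla P_{s,t}\phi|^2_{g(t)}\le P_{s,t}\big(|\nabla\phi|^2_{g(s)}\big).
\end{equation}
For $s\in[l,t]$ put $h(\cdot,s)=\ln P_{l,s}f$ and $F_s=P_{s,t}\,h(\cdot,s)$. As $\square h=|\nabla h|^2$, \eqref{duhamel} and \eqref{grad} show that $\partial_sF_s\ge|\nabla F_s|^2_{g(t)}$. Let $\gamma:[l,t]\to\M$ be a minimizing $g(t)$-geodesic from $x$ to $y$. With all norms and gradients taken in $g(t)$,
\[
\frac{d}{ds}F_s(\gamma(s))\ge|\nabla F_s|^2+\langle\nabla F_s,\gamma'\rangle\ge-\frac{|\gamma'|^2}{4}=-\frac{d(x,y,t)^2}{4\tau^2}.
\]
Integrating over $[l,t]$ gives \eqref{harnack}, because $F_l=P_{l,t}(\ln f)$ and $F_t=\ln P_{l,t}f$.

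\medskip
\noindent Step 3. {\it Fix $l$, and write $G_x=G(\cdot,l;x,t)$ and $\tau=t-l>0$. Then}
\begin{equation}\label{entropy}
S(x,t):=-\int_\M G_x\ln G_x\,d\mu_l\le\frac n2\ln(4\pi e\tau).
\end{equation}

Take $f=G_x/G_y$ in \eqref{harnack}. Then $P_{l,t}f(y)=1$, so
\[
\int_\M G_x\ln\frac{G_x}{G_y}\,d\mu_l\le\frac{d(x,y,t)^2}{4\tau}.
\]
Both sides are smooth in $y$ near $x$ and vanish at $y=x$. Hence their $g(t)$-Laplacians in $y$, at $y=x$, satisfy the same inequality. Since $\int_\M\Delta_xG_x\,d\mu_l=\Delta_x1=0$, this says
\[
\int_\M\frac{|\nabla_xG_x|^2}{G_x}\,d\mu_l\le\frac n{2\tau}.
\]
The left side is $\square S$, because $\square(-G\ln G)=|\nabla_x G|^2/G$. Thus $S-\frac n2\ln(4\pi e\tau)$ is a subsolution of the heat equation, and its maximum over $\M$ is nonincreasing in $t$. It remains to show that this maximum is at most $o(1)$ as $\tau\to0$.

Choose $\eta\in C^\infty(\M\times\M)$, positive off the diagonal and equal to $d(\cdot,\cdot,l)^2$ near it, and let $\eta_x=\eta(x,\cdot)$. All error terms below are uniform in $x$. By Jensen's inequality, followed by a computation in normal coordinates at $x$,
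\begin{align*}
S(x,t)-\frac{P_{l,t}\eta_x(x)}{4\tau}
&=\int_\M G_x\ln\frac{e^{-\eta_x/4\tau}}{G_x}\,d\mu_l\\
&\le\ln\int_\M e^{-\eta_x/4\tau}\,d\mu_l=\frac n2\ln(4\pi\tau)+o(1).
\end{align*}
Also $\square(\eta_x+\tau\Delta_{g(l)}\eta_x)=O(\tau)$, so the maximum principle gives
\[
P_{l,t}\eta_x(x)=\eta_x(x)+\tau\Delta_{g(l)}\eta_x(x)+O(\tau^2)=2n\tau+O(\tau^2).
\]
Therefore $S\le\frac n2\ln(4\pi e\tau)+o(1)$, which proves \eqref{entropy}.

\medskip
\noindent Step 4. {\it The volume bound.}
\smallskip

Let $t=t_0$, $\tau=r^2/(2n)$ and $l=t_0-\tau$. Apply \eqref{harnack} with $x=x_0$ and $f=G(\cdot,l;x_0,t_0)$. Its left side is $-S(x_0,t_0)$, so
\begin{equation}\label{lower}
P_{l,t_0}f(y)\ge\exp\Big(-S(x_0,t_0)-\frac{d(x_0,y,t_0)^2}{4\tau}\Big),\qquad y\in\M.
\end{equation}
Integrate this over $B(x_0,r,t_0)$. Using \eqref{mass}, $\int_\M f\,d\mu_l=1$ and \eqref{entropy}, we get
\[
|B(x_0,r,t_0)|_{g(t_0)}\le(t_0/l)^{n/2}(4\pi e\tau)^{n/2}e^{r^2/4\tau}
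=(t_0/l)^{n/2}\Big(\frac{2\pi e^2}{n}\Big)^{n/2}r^n.
\]
Finally, $r^2\le t_0$ implies $(l/t_0)^n\ge(1-\frac1{2n})^n\ge\frac12$. This proves part (a).
\end{proof}

\begin{proof}[Proof of part (b)]
The metrics
\[
\tilde g(s)=(1-2s)\,g\big(-\ln(1-2s)\big),\qquad 0\le s<1/2,
\]
solve $\partial_s\tilde g=-2Ric$ with $\tilde g(0)=g(0)$. The supremum of the volume ratio over all balls does not change when a metric is multiplied by a constant. So it suffices to bound $r^{-n}|B|_{\tilde g(s)}$, where $B$ is any $\tilde g(s)$-ball of radius $r$.

For $s\le1/4$, compactness gives $\Lambda^{-1}g(0)\le\tilde g(s)\le\Lambda g(0)$ for some $\Lambda$. The ratio is then at most $\Lambda^n$ times the supremum of the volume ratios of $g(0)$, which is finite.

For $s>1/4$ and $r\le1/2$, the ratio is at most $\kappa_n$ by part (a).

For $s>1/4$ and $r>1/2$, inequality \eqref{mass} with $f=1$ and $l=1/4$ yields
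\[
r^{-n}|B|_{\tilde g(s)}\le2^n|\M|_{\tilde g(s)}\le2^{3n/2}|\M|_{\tilde g(1/4)}.
\]
These three bounds involve only $n$ and the flow $\tilde g$ on $[0,1/4]$. By uniqueness of Ricci flow, they are determined by $g(0)$.
\end{proof}

\noindent{\it Remark. The argument also recovers the refinement in \cite[Theorem 8.1]{B}, with explicit constants. Suppose $R\ge R_{\min}$ on $\M\times[t_0-r^2,t_0]$, and take $\tau=r^2$. The pointed Nash entropy is $\mathcal N=S(x_0,t_0)-\frac n2\ln(4\pi e r^2)$, and the factor in \eqref{mass} may be replaced by $e^{-R_{\min}r^2}$. Integrating \eqref{lower} gives, for every $A>0$,
\[
|B(x_0,Ar,t_0)|_{g(t_0)}\le(4\pi e)^{n/2}\exp\big(\mathcal N+A^2/4-R_{\min}r^2\big)\,r^n .
\]
Step 3 is not needed for this inequality.}

\end{document}
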